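\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Weyl group multiplicities in large zero weight spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact classical group of large rank, with Weyl group $W$. We determine which irreducible representations of $W$ occur in the zero weight space of an irreducible $G$-module, whenever that space has dimension at least $|W|^C$. Here $C$ is an absolute constant, and the threshold is best possible up to its value. For $\SU_n$ the zero weight space contains the regular representation. For the other groups the only obstruction comes from the subgroup of sign changes, and it disappears under a condition that can be read from Weyl's dimension formula. In particular, if the Kostka number $K_{\lam,(d^n)}$ is at least $(n!)^C$, then $s_\lam$ occurs in the plethysm $s_\pi[h_d]$ for every partition $\pi$ of $n$.
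\end{abstract}

\section{Introduction and statement of results}

Let $T$ be a maximal torus in a compact simple Lie group $G$, and let $W$ be the Weyl group. The action of $G\times W$ on $L^2(G/T)$ is described by the numbers
\[
m(V,U)=\dim\Hom_W(U,V^T),\qquad V\in\Irr(G),\quad U\in\Irr(W).
\]
Taking $U$ trivial gives the spectrum of $L^2(\mathcal T)$, where $\mathcal T$ is the space of maximal tori of $G$.

Reeder \cite{Re} found a formula for the character of $W$ on every zero weight space $V^T$. It expresses $m(V,U)$ as a sum with much cancellation, and does not show which multiplicities are nonzero. No simple answer can be expected for all $V$: for $\SU_n$, deciding whether $m(V,U)>0$ is NP-hard \cite{FI}.

There is one evident constraint. If $V^T$ contains the regular representation, then $\dim V^T\ge|W|$. We prove a converse for the classical groups, with $|W|$ replaced by a fixed power of itself. It is uniform in the rank and in the highest weight, which may lie on any wall of the dominant chamber.

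\subsection{Some basic notation}

From now on $G$ is $\SU_n$ (\emph{type A}) or one of $\SO_{2n+1},\Sp_{2n},\SO_{2n}$ (the \emph{signed types}). Let $\Sigma$ be the kernel of $W\to S_n$. It is trivial in type A, and is the group of sign changes in $W$ otherwise.

We write $V_\lam$ for the irreducible representation with highest weight $\lam$, without the $\rho$-shift of \cite{Re}. Thus $V_\lam^T\neq0$ exactly when $\lam$ is in the root lattice $Q$. Let $\lam^\flat$ be obtained from $\lam$ by setting to zero the coefficient of the first fundamental weight and, in type A, also that of the last.

\subsection{Multiplicities in zero weight spaces}

There is an absolute constant $C$ for which the following three statements hold whenever $n\geq C$.

\begin{thm}\label{reg}
Let $\lam\in Q$ be dominant and assume $\dim V_{\lam^\flat}\ge|W|^C$. Then $V_\lam^T$ contains the regular representation of $W$. In particular $V_\lam$ occurs in $L^2(\mathcal T)$.
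\end{thm}

The first fundamental weight has to be set aside. On the zero weight space of $\Sym^{2k}\bc^{2n}$ the element $-1\in W(\Sp_{2n})$ is a scalar, and on that of the spherical harmonics for $\SO_{2n}$ all of $\Sigma$ acts trivially. The next theorem says that $\Sigma$ accounts for every failure of this kind.

\begin{thm}\label{general}
Let $V\in\Irr(G)$ have $\dim V^T\ge|W|^C$. Then for all $U\in\Irr(W)$,
\[
|W|^{-C}\dim\Hom_\Sigma(U,V^T)\ \le\ m(V,U)\ \le\ \dim\Hom_\Sigma(U,V^T).
\]
Hence $U$ occurs in $V^T$ if and only if the two share a character of the abelian group $\Sigma$. For $G=\SU_n$, the space $V^T$ contains the regular representation.
\end{thm}

If $\lam$ is a partition of $nd$ with at most $n$ parts, its zero weight space for $\SU_n$ has dimension $K_{\lam,(d^n)}$. Up to a sign twist, its $S_n$-multiplicities are plethysm coefficients \cite{Gay}. Writing $f^\pi$ for the dimension of the Specht module, we get:

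\begin{cor}
Let $d\ge1$. If $K_{\lam,(d^n)}\ge(n!)^C$, then for every partition $\pi$ of $n$,
\[
\langle s_\pi[h_d],s_\lam\rangle\ \ge\ f^\pi K_{\lam,(d^n)}/(n!)^C\ \ge\ f^\pi .
\]
\end{cor}

Our constant $C$ is very large, and we do not determine the best exponent. The theorems say nothing about groups of bounded rank, including the exceptional ones.

\subsection{Earlier work}

The study of $V^T$ as a $W$-module goes back to Gutkin \cite{Gu}, Kostant \cite{Ko} and Gay \cite{Gay}; see \cite{Hu} for a survey. For small representations it is governed by the Springer correspondence \cite{AH}. Le Floch and Smilga \cite{LS} found all $V$ for which the long element is a scalar on $V^T$.

For fixed $n$, the asymptotics of plethysm coefficients along a ray of weights were studied in \cite{Ho1,KM,Ku}. For unbounded $n$, particular families of positive coefficients of $h_n[h_d]$ were constructed in \cite{BCI,BIP}. The closest analogue of our results is Sellke's theorem \cite{Se} that a tensor power of a Specht module contains every irreducible $S_n$-module once its dimension exceeds $(n!)^C$. We do not use it.

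Two of our starting points are classical: multiplying in the ring $\bigoplus_\lam V_\lam$, and detecting the regular representation on a free orbit (compare \cite{Ho2}). Laplace's method on a compact group, which appears in section \ref{short}, was applied to invariant projections in \cite{FW}.

\subsection{Organization of the paper}

We realize $V^T$ in functions on the complexification of $G$, and look for a function whose restriction to one $W$-orbit is concentrated at one point. Section \ref{sep} shows that it can be built from only some of the columns of the Young diagram of $\lam$. Sections \ref{short}, \ref{long} and \ref{huge} build it from short, long and very long columns. The theorems are deduced in section \ref{final}.

\section{Separating weights}\label{sep}

Throughout, $n$ is large, $L=\log n$, and $N\le2n+1$ is the dimension of the natural representation. In sections \ref{sep}--\ref{huge} the letter $C$ denotes an absolute constant which may change from line to line.

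\subsection{Columns and minors}

Put $\cI=[n]=\{1,\dots,n\}$ in type A, and $\cI=\pm[n]$ in the signed types. The natural representation has a basis $e_i$ $(i\in\cI)$, together with $e_0$ for $\SO_{2n+1}$. The weight of $e_i$ is $\varepsilon_i$, where $\varepsilon_{-i}=-\varepsilon_i$. In the signed types $(e_i,e_{-i})=1$ for $i>0$.

The weight $\varpi_h=\varepsilon_1+\dots+\varepsilon_h$ is a \emph{column} of \emph{height} $h$. Every dominant $\lam\in Q$ is a sum of columns, possibly after an outer automorphism of $\SO_{2n}$, which we apply without comment. A \emph{part} of $\lam$ is the sum of some of its columns. We write $|\lam|$ for the sum of the heights.

For $g$ in the complexification $\mathbf G$, let $x_i=x_i(g)\in\bc^n$ be row $i$ of the matrix $(ge_1,\dots,ge_n)$, and let $x_i^{(h)}$ consist of its first $h$ entries. For a set $I$ of $h$ indices put
\[
p_I=\det\bigl(x_i^{(h)}\bigr)_{i\in I}.
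\]
Let $A_\lam\simeq V_\lam^*$ be the space of functions $g\mapsto\xi(gv_\lam)$, where $v_\lam$ is a highest weight vector and $\xi\in V_\lam^*$. Then $A_\lam A_\nu=A_{\lam+\nu}$, and $A_{\varpi_h}$ is spanned by the minors of size $h$. The subspace $A_\lam[\mu]$ transforming by $\mu$ under $g\mapsto tg$ is dual to the $\mu$-weight space of $V_\lam$. Since $W$-modules are self-dual, $A_\lam[0]\simeq V_\lam^T$.

The \emph{load} of a product of minors is its multidegree $d=(d_i)$ in the rows. Its weight is $\sum d_i\varepsilon_i$. We put $|d|=\sum d_i$, and call $d$ \emph{balanced} if its entries differ by at most one.

\subsection{Ranks and multiplicities}

Choose representatives $\dot w\in G$ for $w\in W$. Let $r(\ka,\mu)$ be the maximum over $g$ of the rank of the evaluation map
\[
A_\ka[\mu]\longrightarrow\bc^W,\qquad f\mapsto(f(\dot wg))_{w\in W}.
\]
The maximum is attained on a dense open subset of $\mathbf G$. Multiplying by a nonzero weight vector shows that
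\begin{equation}\label{mono}
r(\ka+\ka',\mu+\mu')\ge r(\ka,\mu)\qquad\text{if $\mu'$ is a weight of $V_{\ka'}$.}
\end{equation}
A function on $W$ has a \emph{peak} if its absolute value at one point exceeds the sum of its absolute values at the others. The left translates of such a function form a strictly diagonally dominant matrix, so they span $\bc^W$.

We call $\ka$ \emph{separating} if $\ka=\ka_1+\ka_2$ with $\ka_j$ dominant and
\[
r(\ka_1,\mu_1)+r(\ka_2,\mu_2)>|W|
\]
for some weights whose sum $\omega=\mu_1+\mu_2$ is zero or minuscule. This includes the case $r(\ka,\omega)=|W|$, by taking $\ka_2=0$.

\begin{lemma}\label{mult}
Suppose $\lam\in Q$ has a separating part $\ka$. Then $V_\lam^T$ contains the regular representation, and for all $U\in\Irr(W)$,
\[
m(V_\lam,U)\ \ge\ \frac{\dim U\cdot\dim V_\lam^T}{|W|\,(\dim V_\ka)^2}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\lam-\ka$. As $-\omega$ is zero or minuscule and lies in $\nu+Q$, it is a weight of $V_\nu$ of maximal multiplicity. Take any nonzero $f\in A_\nu[-\omega]$. For generic $g$, the images $J_1,J_2\subset\bc^W$ of $fA_{\ka_1}[\mu_1]$ and $A_{\ka_2}[\mu_2]$ satisfy $\dim J_1+\dim J_2>|W|$.

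Let $P_j$ be the orthogonal projection onto $J_j$. Taking traces, we find $w$ such that $a_j=(P_j)_{ww}$ satisfy $a_1+a_2>1$. The function $(P_1\delta_w)(P_2\delta_w)$ equals $a_1a_2$ at $w$. By Cauchy--Schwarz, its other absolute values sum to at most
\[
\sqrt{a_1(1-a_1)a_2(1-a_2)}<a_1a_2 .
\]
So it has a peak, and the $W$-module generated by $fA_\ka[\omega]$ maps onto $\bc^W$.

In particular $fA_\ka[\omega]$ has nonzero projection to the $U$-isotypic part $A(U)$ of $A_\lam[0]$, for every $f\ne0$. Hence $A_\nu[-\omega]$ embeds in $\Hom(A_\ka[\omega],A(U))$. Since $V_\lam\subset V_\ka\otimes V_\nu$, we obtain
\[
\dim V_\lam^T\le\dim V_\ka\cdot\dim A_\nu[-\omega]\le(\dim V_\ka)^2\,m(V_\lam,U)\dim U.
\]
Finally, $(\dim U)^2\le|W|$.
\end{proof}

Most of the paper is the proof of the following.

\begin{thm}\label{key}
There is a constant $C_0$ such that, for large $n$, every sum of columns $\ka$ with $\ka=\ka^\flat$ and $\dim V_\ka\ge|W|^{C_0}$ has a separating part.
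\end{thm}

\subsection{A Gaussian criterion}

Let $x_i\in\bc^n$ $(i\in\cI)$ now be independent standard complex Gaussian vectors. For an injection $u:[n]\to\cI$ put $x_u=(x_{u(1)},\dots,x_{u(n)})$, and write $x=x_{\rm id}$. Let $k(u)$ be the number of indices moved by $u$. At most $(2n^2)^k$ injections have $k(u)=k$.

The arrows $i\to u(i)$ form paths and cycles. So any set of moved indices can be split into three sets $A'$ with $u(A')\cap A'=\varnothing$.

Let $\mathcal P(\ka,d)$ be the span of the products of minors $p_I$ with $I\subset[n]$, one for each column of $\ka$, having load $d$. We view these as polynomials in $n$ vectors. Say that $(\ka,d)$ \emph{peaks} if there is an almost everywhere positive function $\varrho$ such that, with probability more than $1/2$, some $F\in\mathcal P(\ka,d)$ satisfies
\begin{equation}\label{peak}
\frac{|F(x)|}{\varrho(x)}>\sum_{u\ne{\rm id}}\frac{|F(x_u)|}{\varrho(x_u)}.
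\end{equation}

\begin{lemma}\label{criterion}
Suppose $(\ka_1,d)$ and $(\ka_2,d)$ peak, with $|d|\ge n$ and $\max d_i\le2|d|/n$.
\begin{itemize}
\item[(a)] In type A, let $\ka_0$ be a sum of columns of height at most $n/2$ with $|\ka_0|\ge3|d|$. Then $\ka_0+\ka_1+\ka_2$ is separating.
\item[(b)] In the signed types, $\ka_1+\ka_2$ is separating if all its heights are at most $n^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, any injection can replace the identity in \eqref{peak}. So with positive probability this can be done for more than half of the injections $w|_{[n]}$, $w\in W$. By diagonal dominance, $\mathcal P(\ka_j,d)$ then has rank more than $|W|/2$ on the points $x_w$. This rank is unchanged when the vectors $x_i$ are rescaled.

(a) After rescaling, the $x_i$ are the rows of an element of $\mathbf G$. So $r(\ka_j,d)>|W|/2$. Let $\omega$ be a balanced integer vector with sum $|\ka_0|+2|d|$; it represents a zero or minuscule weight. The entries of $\omega-2d$ differ from their mean by at most $2|d|/n+1\le|\ka_0|/n$.

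For $h\le n/2$, the weight polytope of $\varpi_h$ contains every vector of sum $h$ whose entries are within $h/n$ of their mean. Adding these polytopes, we see that $\omega-2d$ is a weight of $V_{\ka_0}$. Now apply \eqref{mono}.

(b) Truncate the vectors to $H=\lfloor n^{1/3}\rfloor$ entries. Put $\theta_i=x_i\otimes x_{-i}\pm x_{-i}\otimes x_i$, with the sign of the invariant form. Almost surely any $n-1$ of the $\theta_i$ span $\Sym^2\bc^H$ or $\Lambda^2\bc^H$. So there is a relation $\sum s_i\theta_i=0$ with all $s_i\ne0$.

The matrix with rows $s_ix_i$, $x_{-i}$ (and $x_0=0$) has independent columns spanning an isotropic space. By Witt's theorem it extends to an element of $\mathbf G$. Hence $r(\ka_1,d)>|W|/2$. Using the negative indices gives $r(\ka_2,-d)>|W|/2$.
\end{proof}

\subsection{Five ranges of heights}

For $h$ a power of $2$, the columns of \emph{scale} $h$ are those with height in $[h,2h)$. Let $b_h$ be their number in $\ka$. The representation attached to their sum lies in a tensor product of $2h$ symmetric powers of $\bc^N$, and also in one of $b_h$ exterior powers. So the logarithm of its dimension is at most each of
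\begin{equation}\label{dim}
2h\log\binom{b_h+N}{N},\qquad b_h\max_{h'<2h}\log\binom N{h'}.
\end{equation}

Put $\delta=10^{-3}$. We choose large constants $C_1$ and $c_0$, then a power of two $h_0$ which is large in terms of $C_1$, and $\ep>0$ small in terms of $c_0$. The scales $h\geq 2$ fall into five ranges:
\[
\begin{gathered}
\text{I: }h<h_0,\qquad \text{II: }h_0\le h<C_1L,\qquad \text{III: }C_1L\le h\le n^\delta/2,\\
\text{IV: }n^\delta/2<h\le\ep n,\qquad \text{V: }h>\ep n.
\end{gathered}
\]
We have $\dim V_{\ka+\ka'}\le\dim V_\ka\dim V_{\ka'}$ and $\log|W|\ge nL/2$. In type A, duality exchanges the heights $h$ and $n-h$ and preserves separating weights. So Theorem \ref{key} reduces to the next statement.

\begin{prop}\label{ranges}
There is a constant $C_2$ with the following property for large $n$. Suppose all columns of $\ka$ lie in one range, and have height at most $n/2$ in type A. If $\log\dim V_\ka\ge C_2nL$, then $\ka$ has a separating part.
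\end{prop}

Below, $C_2$ is taken large in terms of all earlier constants.

\section{Short columns}\label{short}

This section treats ranges I, II and III. By Lemma \ref{criterion}, it suffices to find a peaking pair $(\ka_1,d)$, with $0<\max d_i\le2\min d_i$, such that $5\ka_1$ is a part of $\ka$.

\subsection{Range I}

By \eqref{dim}, some height $h<h_0$ occurs at least $(2n)^{h+4}$ times. Write a cyclic interval of $h+2$ elements of $[n]$ as $J\cup\{i,j,k,l\}$, and consider the cross-ratio
\[
p_{Jik}\,p_{Jjl}\,/\,p_{Jil}\,p_{Jjk}.
\]
It takes at most $D=(2n)^{h+2}$ values at the points $x_u$. So some form of degree $D$ in its numerator and denominator is nonzero at $x$, and vanishes at each $x_u$ where the cross-ratio has a different value.

The four minors are distinct irreducible polynomials, so the cross-ratio depends on all $h+2$ vectors. Almost surely, then, its value at $x_u$ determines the image of the interval under $u$. The images of all $n$ intervals determine $u$. The product of the $n$ forms therefore satisfies \eqref{peak}. It uses $2nD$ columns and has constant load, as required.

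\subsection{An integral over $\SU_h$}

A \emph{short block} of height $h$ and degree $d$, where $2\le h\le n^\delta$ and $1\le d\le n^\delta$, consists of a set $S\subset[n]$ of size $m=ch\in[\sqrt n,2\sqrt n]$ and $cd$ columns of height $h$. Put $\hat x_i=x_i^{(h)}/|x_i^{(h)}|$ and $\eta=n^{-1/6}$. Let $\nu$ be the average of the Haar probability measure on $\SU_h$ and the point mass at $1$.

\begin{lemma}\label{laplace}
With probability at least $1-n^{-2}$ there is a combination $F_S$ of products of $cd$ minors of size $h$, of degree $d$ in each vector indexed by $S$, such that $F_S(\hat x)=1$ and, for every $u$,
\[
|F_S(\hat x_u)|\le14^{|A|}\int\Pi_A\,d\nu,\qquad
\Pi_A(g)=\prod_{i\in A}\bigl(|\hat x_i^*g\hat x_{u(i)}|+\eta\bigr)^d,
\]
where $A=\{i\in S:u(i)\ne i\}$.
\end{lemma}

\begin{proof}
We omit the hats, and $\|\cdot\|$ is the Frobenius norm. Note that $h,d\le m^{0.002}$. By Hoeffding's inequality we may assume that the averages over $S$ of $x_ix_i^*$ and $(x_ix_i^*)^{\otimes2}$ are entrywise within $m^{-0.49}$ of their means.

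On traceless matrices, the operator
\[
B\mapsto\frac1m\sum_i x_ix_i^*B(1-x_ix_i^*)
\]
is then within $h^4m^{-0.49}$ of its mean, the scalar $1/(h+1)$. So there is $B$ with $\|B\|\le m^{-0.48}$ for which the row vectors $\ell_i=x_i^*+x_i^*B(1-x_ix_i^*)$ satisfy
\begin{equation}\label{dual}
\ell_ix_i=1,\qquad\sum_{i\in S}x_i\ell_i=c\cdot1,\qquad|\ell_i|^2\le1+m^{-0.96}.
\end{equation}
Put $\Pi(g)=\prod_{i\in S}(\ell_igx_i)^d$ and
\[
Z=\int_{\SU_h}\Pi(g)\,dg,\qquad F_S(y)=Z^{-1}\int_{\SU_h}\prod_{i\in S}(\ell_igy_i)^d\,dg.
\]
We show below that $Z\neq0$. Then $F_S$ has the required form, by the first fundamental theorem of invariant theory.

Write $g=t+g_0$, with $t$ scalar and $g_0$ traceless, so that $\|g_0\|^2=h(1-|t|^2)$. By \eqref{dual}, $\sum\ell_ig_0x_i=0$. Also $\E|x_i^*g_0x_i|^2=(1-|t|^2)/(h+1)$. Hence
\[
\frac1m\sum_i|\ell_igx_i|^2\le1-\tfrac12(1-|t|^2).
\]
Let $\mathcal C=\{g:\|g_0\|\le m^{-0.4}\}$ and $k=|A|$. The inequality of arithmetic and geometric means gives
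\begin{equation}\label{off}
\prod_{i\in S\setminus A}|\ell_igx_i|^d\le\exp(kd-m^{0.19})\qquad(g\notin\mathcal C,\ k\le m/2).
\end{equation}

For $g\in\mathcal C$ put $Y=g_0/t$. Since $\det g=1$, we have $t^{md}=\det(1+Y)^{-cd}$. The linear terms of $\log\Pi$ vanish, and
\[
\log\Pi(g)=\frac{cd}2\tr Y^2-\frac d2\sum_i(\ell_iYx_i)^2+O(md\|Y\|^3).
\]
Unitarity gives $\|Y+Y^*\|=O(\|Y\|^2)$. So the imaginary part of the right side is $O(dm^{-0.2})$, and $\operatorname{Re}\Pi\ge|\Pi|/2$ on $\mathcal C$. Moreover $|\Pi|\ge1/2$ on the ball $\|g-1\|\le1/m$, which has Haar measure at least $(3m\sqrt h)^{-2h^2}$. With \eqref{off} for $A=\varnothing$, this gives
\[
|Z|\ge\frac13\int_{\mathcal C}|\Pi|\ge\exp(-m^{0.01}).
\]

Suppose $1\le k\le m^{0.1}$. On $\mathcal C$ we have $|\ell_igx_i|^d\ge1/2$ and $|\ell_igx_{u(i)}|\le|x_i^*x_{u(i)}|+\eta$. So $\mathcal C$ contributes at most $3\cdot2^k\Pi_A(1)$ to $|F_S(x_u)|$. By \eqref{off}, its complement contributes at most $\eta^{kd}\le\Pi_A(1)$. Thus $|F_S(x_u)|\le7^k\Pi_A(1)$.

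Suppose $k>m^{0.1}$. By \eqref{dual}, the factors with $i\notin A$ have product at most $\exp(m^{0.05})$. So $|F_S(x_u)|\le2^k\int\Pi_A(g)\,dg$.
\end{proof}

\begin{lemma}\label{combine}
Consider a family of short blocks in which each index lies in at most $D$ blocks, where $28^D\le n$. Suppose that for each $i\in[n]$ and all unit vectors $z_S$,
\begin{equation}\label{site}
\E\prod_{S\ni i}\tfrac12\bigl(|z_S^*\hat x_i|+\eta\bigr)^{d_S}\le n^{-12},
\end{equation}
where $\hat x_i$ is formed at the height of $S$. Then the sum of the columns of the blocks, with the sum of their loads, peaks.
\end{lemma}

\begin{proof}
With probability $1-o(1)$, Lemma \ref{laplace} applies to all blocks. Take $F=\prod F_S$ and $\varrho(y)=\prod_S\prod_{i\in S}|y_i^{(h_S)}|^{d_S}$. Given $u$ with $k(u)=k$, choose a set $A'$ of at least $k/3$ moved indices with $u(A')\cap A'=\varnothing$.

In the product of the bounds of Lemma \ref{laplace}, write each factor as twice a factor of the form in \eqref{site}. The latter are at most $1$, so we may discard those with $i\notin A'$. Fix the integration variables and the vectors $x_j$, $j\in u(A')$. The remaining factors belonging to different $i$ are independent. So the bound has expectation at most $28^{Dk}n^{-4k}\le n^{-3k}$. Since $\sum_{k\ge1}(2n^2)^kn^{-3k}=o(1)$, Markov's inequality gives \eqref{peak}.
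\end{proof}

We form blocks from one fifth of the columns of each height. Rounding and incomplete blocks waste columns of total height at most $n^{0.6}$. A \emph{batch} is a collection of blocks of one degree whose sizes add up to a number in $[n,2n]$. We place its sets $S$ consecutively around the cycle $[n]$, so that every index is covered once or twice.

\subsection{Range II}

Let $d_h=\min(\lfloor hb_h/20n\rfloor,\lfloor n^\delta\rfloor)$. If $d_h\ge1$, the scale $h$ supplies a batch of degree $d_h$. Put
\[
\Theta=\sum_hh\log^+(d_h/2h).
\]
If some $d_h$ equals $\lfloor n^\delta\rfloor$, then $\Theta\ge h_0\delta L/2$. Otherwise \eqref{dim} gives
\[
C_2nL\le\sum_h2hN\log\bigl(e(1+b_h/N)\bigr)\le2N(\Theta+CC_1L).
\]
Either way, $\Theta/L$ is as large as we wish in terms of $C_1$.

Keep the scales with $d_h\ge2h$ and with $\log_2h$ of a fixed parity, chosen so that they contribute at least $\Theta/2$. Take one batch at each. Then $D=O(\log L)$. An index $i$ lies in one block from each batch, with heights $h_1<\dots<h_s\le2C_1L$ satisfying $h_{j+1}\ge2h_j$, and with degrees $d_1,\dots,d_s$, say. It is enough to prove \eqref{site} with just these factors.

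Let $z_j$ be the given unit vectors. Let $\Gamma_j$ be the squared length of the projection of $x_i$ to the orthogonal complement of $\bc^{h_{j-1}}+\bc z_j$ in $\bc^{h_j}$, omitting the first summand when $j=1$. The $\Gamma_j$ are independent Gamma variables of shape at least $h_j/4$.

With $R=|x_i^{(h_s)}|^2$ we have $1-|z_j^*\hat x_i|^2\ge\Gamma_j/R$. Using $e^{-v}\le(q/v)^q$ with $q=h_j/16$, we bound the $j$-th factor in \eqref{site} by
\[
\exp(-d_j\Gamma_j/2R)\le(h_jR/d_j\Gamma_j)^{h_j/16}.
\]
Now $\sum h_j\le2h_s$ and $\sum h_j\log(h_s/h_j)\le Ch_s$. Cauchy--Schwarz and the moments of Gamma variables give
\[
\Bigl(\E\prod_j(R/\Gamma_j)^{h_j/16}\Bigr)^2\le C^{h_s}\,\E(R/h_s)^{\sum h_j/8}\prod_j\E(h_j/\Gamma_j)^{h_j/8}\le C^{h_s}.
\]
So the left side of \eqref{site} is at most $\exp(CC_1L-\Theta/32)\le n^{-12}$, and Lemma \ref{combine} applies.

\subsection{Range III}

Put $y=hb_h/N$. Since $1+h/y\le(h/L)^2(1+L^2/hy)$, the first bound in \eqref{dim} is at most
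\[
2Ny\log\bigl(e(1+h/y)\bigr)\le2N\bigl(3y\log(h/L)+L^2/h\bigr).
\]
The terms $L^2/h$ add up to at most $2L$. So we can form blocks of degree $1$ with
\[
\sum_S|S|\log(h_S/L)\ge122\,nL.
\]
Arrange them by decreasing height and group them successively into batches. Let $\phi_l$ be the least value of $\log(h_S/L)$ in batch $l$. The first batch contributes at most $2nL$ to the sum, and the group following batch $l$ contributes at most $2n\phi_l$. Hence $\sum\phi_l\ge60L$.

Keep initial batches so that $60L\le\sum\phi_l\le61L$. Then $D\le122L/\log C_1$, so $28^D\le n$. For a block of height $h$ we have $|z^*\hat x_i|^2\le30L/h$, except with probability at most $n^{-15}$. When this holds, its factor in \eqref{site} is at most $(L/h)^{1/4}$. The expectation in \eqref{site} is therefore at most $(D+1)n^{-15}$, and Lemma \ref{combine} applies again.

\section{Long columns}\label{long}

In range IV the heights may all be different, and there are too few vectors for Laplace's method. We use a reproducing kernel instead. Here $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The standard concentration inequalities and net arguments we need are in \cite{Ve}.

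\subsection{The kernel of a long block}

A \emph{long block} consists of $c$ columns of one scale $h>n^\delta/2$, where $c_0\le c\le h^{1/100}$, and a set $S\subset[n]$ whose size $m$ is the sum of their heights $h_1,\dots,h_c$. For an ordered partition $\tau=(I_1,\dots,I_c)$ of $S$ with $|I_j|=h_j$, put $f_\tau=\prod p_{I_j}$.

\begin{lemma}\label{kernel}
There is a linear combination $F_S$ of the $f_\tau$, with coefficients depending only on $(x_i)_{i\in S}$, such that $F_S(x)=1$ with probability at least $1-n^{-2}$, and
\[
\|F_S(x_u)\|_p\le c^{-b/4},\qquad b=|\{i\in S:u(i)\notin S\}|,
\]
for all $u$ and all integers $2\le p\le4L$.
\end{lemma}

\begin{proof}
Put
\[
K(x,y)=\sum_\tau\overline{f_\tau(x)}f_\tau(y),\qquad K=K(x,x).
\]
We take $F_S=K(x,\cdot)/K$ when \eqref{lower} and \eqref{spread} below hold, and $F_S=0$ otherwise.

\medskip\noindent\emph{Step 1: the size of $K$.}
The squared volume spanned by $h'-k'$ Gaussian vectors in $\bc^{h'}$ is a product of independent Gamma variables of shapes $k'+1,\dots,h'$. Hence
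\begin{equation}\label{vol}
\text{it has mean $h'!/k'!$ and $L^p$ norm at most $n^ph'!/k'!$.}
\end{equation}
So $\E K=m!$ and $\|K\|_2\le n^{2c}m!$. By the Paley--Zygmund inequality, $K\ge m!/2$ with probability at least $n^{-4c}/4$.

As a function of one vector $x_i$, $K$ is a positive semidefinite Hermitian form. So $K/\E_{x_i}K$ is a convex combination of standard exponential variables, and its moments of order $\pm1/2$ are at most $2$. The differences $\Delta_i$ of the Doob martingale of $\log K$ therefore satisfy $\E(e^{|\Delta_i|/2}\mid\text{past})\le9$. By Bernstein's inequality, $|\log K-\E\log K|\le m^{2/3}/3$ except with probability $2\exp(-m^{1/3}/C)$.

This probability is less than $n^{-4c}/4$. Comparing the two statements, we see that outside an event of probability $o(n^{-2})$,
\begin{equation}\label{lower}
K\ge m!\exp(-m^{2/3}).
\end{equation}

\medskip\noindent\emph{Step 2: the case $b>m^{2/3}$.}
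Let $A\subset S$ be the set of moved indices, and let $k=|A|\ge b$. Group the terms of $K(x,x_u)$ according to the sets $J_j=I_j\setminus A$, and put $k_j=h_j-|J_j|$. Let $v_j$ be the volume spanned by the vectors $x_i^{(h_j)}$, $i\in J_j$. Let $N_j$ be a matrix whose columns form an orthonormal basis of their orthogonal complement in $\bc^{h_j}\subset\bc^n$.

By the Cauchy--Binet formula, the sum over one group is $\prod v_j^2$ times the coefficient of $\prod_{i\in A}z_i$ in
\[
\prod_j\det M_j,\qquad M_j=\sum_{i\in A}z_i\,(N_j^*x_{u(i)})(N_j^*x_i)^* .
\]
The coefficient is bounded by the average of $\prod|\det M_j|$ over the torus $|z_i|=1$.

Fix $z$ and condition on the vectors indexed by $S\setminus A$, a set disjoint from $A\cup u(A)$. Splitting $A$ into three sets $A'$ with $u(A')\cap A'=\varnothing$ writes $M_j$ as a sum of three matrices $XY^*$. In each, $X$ and $Y$ are independent Gaussian matrices with $k_j$ rows and at most $k$ columns. Gaussian concentration, first in $X$ and then in $Y$, gives for $q\ge k$
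\[
\bigl\|\,\|XY^*\|_F\bigr\|_q\le\sqrt{k_j}\,\bigl\|\,\|Y\|_F\bigr\|_q+C\sqrt q\,\bigl\|\,\|Y\|_{\rm op}\bigr\|_q\le C(k_j\sqrt k+q).
\]
We have $|\det M_j|\le(\|M_j\|_F/\sqrt{k_j})^{k_j}$. Apply H\"older's inequality with exponents $k/k_j$, omitting the $j$ with $k_j=0$, and take $q=pk$. The conditional $L^p$ norm of the coefficient is at most
\[
\prod_j(C\sqrt{k_jk})^{k_j}(1+p\sqrt k/k_j)^{k_j}\le C^k\prod_j(k_jk)^{k_j/2},
\]
because $cp\le\sqrt k$. Summing over the groups and using \eqref{vol}, we get
\[
\|K(x,x_u)\|_p\le n^{cp}C^k(m-k)!\sum_{k_1+\dots+k_c=k}\ \prod_j\binom{h_j}{k_j}(k_jk)^{k_j/2}.
\]
There are at most $2^{k+c}$ terms. Each is at most $(2eh)^k\prod(k/k_j)^{k_j/2}\le(2eh\sqrt c)^k$. Also $(m-k)!\le m!(e/m)^k$ and $m\ge ch$. Together with \eqref{lower} and $cpL\le k$, this gives
\[
\|F_S(x_u)\|_p\le(C/\sqrt c)^k\le c^{-b/4}.
\]

\medskip\noindent\emph{Step 3: dependence on a few vectors.}
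Let $B\subset S$ with $1\le|B|\le m^{2/3}$, and fix the vectors indexed by $S\setminus B$. Then $f_\tau$ is a multilinear form in the others, represented by a tensor $\xi_\tau$. Put
\[
\Omega_B=\sum_\tau\xi_\tau\xi_\tau^*,\qquad Z_B=\tr\Omega_B=\E_{x_B}K,\qquad Z_\varnothing=K.
\]
For $i\in B$ let $\Omega_{B,i}$ be the partial trace of $\Omega_B$ over $B\setminus\{i\}$. We claim that, outside an event of probability $o(n^{-2})$,
\begin{equation}\label{spread}
\|\Omega_B\|_{\rm op}\le(2h^{-0.09})^{|B|}K\qquad\text{for all such $B$.}
\end{equation}

Define $J_j$ and $N_j$ as in Step 2, with $B$ in place of $A$. Then $\xi_\tau$ lies in a tensor product of the ranges of the $N_j$. Put $\zeta=h^{-1/10}$. Call a pair $(\tau,\tau')$ \emph{bad} if $\|N_j^*N'_l\|_{\rm op}>\zeta$ for some $j,l$.

For random $\tau'$ we have $\Pr(|I_j\cap I'_l|>h/2)\le4^h(2/c)^{h/2}\le e^{-h}$. Suppose $|I_j\cap I_l'|\le h/2$, and condition on the vectors indexed by $J'_l$. This fixes the range of $N'_l$. The range of $N_j$ is uniformly distributed in a fixed space of dimension at least $h/2$. Taking nets in the two unit spheres gives
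\[
\Pr(\|N_j^*N'_l\|_{\rm op}>\zeta)\le C^{|B|}\exp(-\zeta^2h/C)\le\exp(-h^{0.8}/C).
\]
Since $|\xi_\tau|^2=\E_{x_B}|f_\tau|^2$, H\"older's inequality and \eqref{vol} now give
\[
\E\sum_{\rm bad}|\xi_\tau|^2|\xi_{\tau'}|^2\le m!^2\,n^{8c}\exp(-h^{0.8}/C).
\]
There are at most $\exp(h^{0.7})$ sets $B$. So we may assume that for all of them the bad sum is at most $m!^2\exp(-h^{3/4})$. We may also assume \eqref{lower}, and that $|x_i|^2\le2n$ for $i\in S$. Then $Z_B\ge K/(2n)^{|B|}\ge m!\exp(-h^{0.7})$, so the bad sum is at most $\zeta^{2|B|}Z_B^2$.

A pair that is not bad contributes at most $\zeta^{2|B|}|\xi_\tau|^2|\xi_{\tau'}|^2$ to $\tr\Omega_B^2$, and at most $\zeta^2|\xi_\tau|^2|\xi_{\tau'}|^2$ to $\tr\Omega_{B,i}^2$. Hence, outside an event of probability $o(n^{-2})$,
\begin{equation}\label{flat}
\|\Omega_B\|_{\rm op}\le2\zeta^{|B|}Z_B,\qquad\|\Omega_{B,i}\|_{\rm op}\le2\zeta Z_B\quad(i\in B)
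\end{equation}
for all $B$.

It remains to compare $Z_B$ with $K$. For a given $B$, the event \eqref{flat} depends only on the vectors indexed by $S\setminus B$. On this event,
\[
Z_{B\setminus\{i\}}/Z_B=x_i^*\Omega_{B,i}x_i/Z_B
\]
is a convex combination of independent exponential variables with weights at most $2\zeta$. Fix a constant $q$ with $h^{q/100}\ge2n^4$. By convexity, the moment of order $-q$ of this ratio is at most that of an average of $\lfloor1/2\zeta\rfloor$ exponentials, hence at most $2$.

Remove the elements of $B$ one at a time and condition successively. The expectation of $(Z_B/K)^q$, on the event that \eqref{flat} holds along this chain, is at most $2^{|B|}$. By Markov's inequality and a union bound, $Z_B\le h^{|B|/100}K$ for all $B$, outside a further event of probability $O(n^{-3})$. With \eqref{flat}, this proves \eqref{spread}.

\medskip\noindent\emph{Step 4: the case $b\le m^{2/3}$.}
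Let $\psi=(f_\tau)_\tau$, so that $K(x,y)=\psi(x)^*\psi(y)$. Permuting the vectors acts on $\psi$ by a signed permutation of coordinates. If $b=0$, it follows that $|F_S(x_u)|\le1$.

Otherwise let $B=S\setminus u(S)$, a set of size $b$. Up to a signed permutation, $\psi(x_u)$ is obtained from $\psi(x)$ by replacing the vectors indexed by $B$ with $b$ new independent vectors. Given $(x_i)_{i\in S}$, the kernel $K(x,x_u)$ is thus a multilinear form in the new vectors, with squared $L^2$ norm at most $K\|\Omega_B\|_{\rm op}$.

A Gaussian polynomial $f$ of degree $b$ satisfies $\|f\|_p\le p^{b/2}\|f\|_2$ \cite[Ch.~5]{Ja}. By \eqref{spread},
\[
\|F_S(x_u)\|_p\le(2ph^{-0.09})^{b/2}\le c^{-b/4}.\qedhere
\]
\end{proof}

\subsection{Placing the blocks}

At scale $h$ we use blocks of
\[
c=c(h)=\bigl\lfloor\min\bigl(h^{1/100},\sqrt{n/2h}\,\bigr)\bigr\rfloor
\]
columns. Then $c\ge c_0$, the size of a block satisfies $m\le n/c$, and $\log(n/h)\le C\log c$. Call $m\log c$ the \emph{value} of the block. The second bound in \eqref{dim} gives
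\[
\sum_hhb_h\log c(h)\ge C_2nL/C.
\]
Form blocks from the shortest third of the columns of each scale. Let $\ka_0$ be the sum of the other two thirds.

Among any $\lceil5L\rceil$ blocks of one scale, the pigeonhole principle gives two disjoint nonempty collections of equal total size. They have equal value, at most $nL$. Remove such pairs for as long as possible. The columns left over account for value at most
\[
CL\sum_h\sqrt{hn}\log(n/h)\le CnL.
\]
So we can assemble two disjoint families of blocks, each of value between $200nL$ and $201nL$, whose column sums satisfy $|\ka_1|=|\ka_2|$. Note that $|\ka_0|\ge3|\ka_1|$.

We claim that the sets $S$ in each family can be chosen so that the load $d$ is balanced and
\begin{equation}\label{design}
\sum_{S\ni i,\ S\not\ni j}\log c_S\ge40L\qquad(i\in[n],\ j\in\cI,\ j\ne i).
\end{equation}
Write the blocks, by decreasing $c$, as consecutive intervals in a string of $|\ka_1|$ positions. Cut the string into layers of length $n$, the last possibly incomplete. Label each even layer injectively by $[n]$, independently and uniformly at random. Blocks have length at most $n/4$, so we can then label the odd layers injectively without repeating a label in any block. The labels define the sets $S$, and the load is balanced.

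Let $c_l$ be the least $c$ among blocks meeting layer $l$. The first two layers carry value at most $2nL$, and layers $l+1,l+2$ carry at most $2n\log c_l$. So $\sum\log c_l\ge99L$, summed over the complete even layers.

In such a layer, the block labelled $i$ lies inside the layer and omits $j$, except with probability at most $3/c_l$. If $X$ denotes the left side of \eqref{design}, then
\[
\E e^{-X}\le\prod_l(4/c_l)\le n^{-49}.
\]
A union bound proves the claim. After relabelling, the two families have the same load $d$. We have $|d|\geq n$ and $\max d_i\le1+201L/\log c_0\le L$.

Let $F=\prod F_S$, over one family. Finner's inequality \cite{Fi} says that $\E\prod f_S\le\prod\|f_S\|_D$ for nonnegative functions of independent variables, if each variable enters at most $D$ of them. Apply it to $|F_S(x_u)|^2$ with $D=2\max d_i$. Lemma \ref{kernel} and \eqref{design} give
\begin{equation}\label{second}
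\E|F(x_u)|^2\le n^{-20k(u)}.
\end{equation}
There are at most $nL$ blocks, so $F(x)=1$ with probability $1-o(1)$. Hence $(\ka_1,d)$ and $(\ka_2,d)$ peak, with $\varrho=1$. Lemma \ref{criterion}(a) now settles range IV in type A.

\subsection{The signed types}

Here the rows must satisfy the isotropy equations. Put $H=\lfloor n/3\rfloor$, which exceeds all our heights. Let $U_1,U_2$ be disjoint sets of $H$ columns of a Haar random unitary matrix of size $n$. Independently, let $R_1,R_2$ be two independent copies of $(X^*X)^{1/2}$, where $X$ is an $n\times H$ Gaussian matrix. Put
\[
X_+=U_1R_1,\qquad X_-=\overline U_2R_2.
\]
Each of $X_\pm$ is Gaussian, their joint law is symmetric, and $X_+^{\sf t}X_-=0$.

\begin{lemma}\label{compare}
For a holomorphic polynomial $f$ of degree at most $D$,
\[
\E\bigl(|f(X_-)|^2\bigm|X_+\bigr)\le2^D\,\E|f(X)|^2.
\]
\end{lemma}

\begin{proof}
Given $X_+$, the columns of $X_-$ lie in a fixed space $Y$ of dimension $n-H$. Restricting $f$ to $Y^H$ does not increase its Gaussian norm. So we compare two measures on $Y^H$: the law of $X_-$ and the Gaussian law.

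Both are invariant under $U(Y)\times U(H)$. The polynomials on $Y^H$ decompose without multiplicity, with components indexed by partitions $\pi$ having at most $H$ rows. On the diagonal, the reproducing kernel of the component $\pi$ is a multiple of $s_\pi(Z^*Z)$. For an $a\times H$ Gaussian matrix $Z$ one has \cite{HSS}
\[
\E s_\pi(Z^*Z)=s_\pi(1^H)\prod_{(i,j)\in\pi}(a+j-i).
\]
Since $X_-^*X_-=R_2^2$, the ratio of the two squared norms on this component is
\[
\prod_{(i,j)\in\pi}\frac{n+j-i}{n-H+j-i}\le2^{|\pi|}.\qedhere
\]
\end{proof}

Let $x_i$ and $x_{-i}$ be the rows of $X_+$ and $X_-$, and let $x_0=0$. By Witt's theorem these are the rows of the first $H$ columns of some $g\in\mathbf G$.

Build $F_1$ from the first family using $X_+$. Given $X_+$, the value $F_1(x_u)$ is a polynomial of degree at most $Lk(u)$ in $X_-$. By \eqref{second} and Lemma \ref{compare}, its second moment is at most $n^{-19k(u)}$. So with probability $1-o(1)$, the function $w\mapsto F_1(\dot wg)$ has a peak at $1$.

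The same holds for $F_2$, built from the second family on the negative indices. The product $F_1F_2$ has weight $d-d=0$ and a peak at $1$. Hence $r(\ka_1+\ka_2,0)=|W|$. This completes range IV.

\section{Very long columns}\label{huge}

In range V we have at least $C_2L/3$ columns, by \eqref{dim}. Their heights lie in $(\ep n,|\cI|/2]$. We construct a point at which one product of minors is nonzero, although it vanishes on the rest of the $W$-orbit.

\subsection{A point attached to a graph}

Put $s=\lceil10/\ep\rceil$ and write $n=sv+q$ with $2\le q\le s+1$. Consider the graph on $\mathbb Z/v$ whose edges are the members of
\[
\rho_j=\{\{a,a+j\}:a\in\mathbb Z/v\}\qquad(1\le j\le s),
\]
together with the chords $\{0,3sj\}$ for $1\le j\le q$. Identify its edge set with $[n]$. All degrees lie in $[2s,3s+1]$.

The chords are the edges lying in no triangle, and $\rho_1$ consists of the edges lying in the most triangles. So an automorphism is dihedral, fixes $0$ and preserves the chords. It is therefore trivial.

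The \emph{star} of a vertex is its set of edges. A \emph{transversal} is a set of $v$ distinct edges, one chosen from each star. Each $\rho_j$ is a transversal. Call $I\subset\cI$ \emph{good} if $|I|\le|\cI|/2$ and $I$ contains a transversal $\rho$. In the signed types we also require that $I$ miss $-\rho$ and contain some pair $\pm i$.

Let $Y\subset\bc^{[n]}$ be spanned by generic vectors, one supported on each star.

\begin{lemma}\label{point}
There is $g\in\mathbf G$ such that $ge_1,\dots,ge_v$ span $Y$ and $p_I(g)\ne0$ for all good $I$.
\end{lemma}

\begin{proof}
The first condition defines a coset of a parabolic subgroup, which is irreducible. So we may treat one $I$ at a time. Put $J=I\setminus\rho$. The space $Y$ projects isomorphically onto $\bc^\rho$. We need a space of dimension $|I|$, containing $Y$ and isotropic in the signed types, that projects onto $\bc^I$. In type A take $Y+\bc^J$.

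In the signed types, we can assign to each pair $\pm i\subset J$ its own pair $\pm j$ outside $J\cup\pm\rho$, because $|I|\le n$. Take $i,j>0$ in these pairs. Let $Y'$ be spanned by the vectors $e_i+e_j$ and $e_{-i}-e_{-j}$, and by the $e_i$ for the unpaired $i\in J$. It is isotropic and projects onto $\bc^J$.

Let $\gamma\in GL_n\subset\mathbf G$ send $e_i$, for $i\in\rho$, to its lift in $Y$, and fix the other $e_i$ with $i>0$. Then $\gamma$ changes vectors of $Y'$ only in the coordinates $-\rho$. So $\gamma(\bc^\rho\oplus Y')$ projects onto $\bc^I$. For $\SO_{2n}$ and $|I|=n$, exchanging one $e_j$ with $e_{-j}$ in $Y'$, if necessary, puts this space in the required family. Witt's theorem gives $g$.
\end{proof}

\subsection{Vanishing on the orbit}

\begin{lemma}\label{avoid}
There is $\beta=\beta(s)>0$ with the following property. For each height $h$ in range V there is a random good set of size $h$ which misses $D$ with probability at least $\beta$, whenever $D\subset\cI$ contains no star and $|D|\le3s+1$.
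\end{lemma}

\begin{proof}
Colour the vertices with a bounded number of colours, so that vertices of one colour are at distance at least $3$. Let $Z$ be a random colour class. Each vertex of $Z$ picks a random edge from its star. Each other vertex picks two random edges from its star, avoiding the at most one already picked by $Z$. An edge has only two ends, so by Hall's theorem the picked edges contain a transversal $\rho$.

Two stars share at most one edge, and $2(2s-2)-1>3s+1$. So at most one vertex has fewer than three edges outside $D$, and it has at least one. With probability bounded below in terms of $s$, this vertex lies in $Z$, and all ends of edges in $D$ make their picks outside $D$.

In the signed types add a random pair $\pm i$ outside $\pm\rho$. Then fill up the set with random indices outside $\pm\rho$. At most half of the available indices are used, so $D$ is again missed with probability bounded below.
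\end{proof}

There are at most $(2n+1)^{3s+1}$ such sets $D$. So with $M_0=O_s(L)$ of our columns we can choose good sets $I_1,\dots,I_{M_0}$ such that every $D$ is missed by one of them. Put $F_0=\prod p_{I_l}$. Then $F_0(g)\ne0$.

Suppose $F_0(\dot wg)\ne0$. A nonzero minor of $g$ of size at least $v$ must meet every star. So the image under $w$ of each star meets every $I_l$, and hence contains a star. Since two stars share at most one edge, this defines a permutation of the vertices. Comparing total sizes, we see that $w$ maps stars onto stars. So $w$ preserves $[n]$ and comes from an automorphism of the graph. Thus
\begin{equation}\label{delta}
F_0(\dot wg)\ne0\iff w=1.
\end{equation}

\subsection{Balancing the load}

Let ${\rm rk}_h$ be the rank function of the vectors $x_i^{(h)}(g)$, $i\in\cI$. Put $\theta=h/|\cI|\in[\ep/2,1/2]$.

\begin{lemma}\label{polytope}
If $z\in[\theta/2,3\theta/2]^{\cI}$ has sum $h$, then $\sum_{i\in B}z_i\le{\rm rk}_h(B)$ for all $B\subset\cI$.
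\end{lemma}

\begin{proof}
For $j<s$ let $\sigma_j=\rho_j$ in type A. In the signed types let $\sigma_j=\rho_j\cup\{\pm i_j\}$, with distinct $i_j\in\rho_s$. Every set of size $h$ containing $\sigma_j$ and missing $-\rho_j$ is good. So
\[
{\rm rk}_h(B)\ge\min\bigl(|B\setminus(-\rho_j)|,\ h-|\sigma_j\setminus B|\bigr).
\]
The sets $-\rho_j$ are disjoint, as are the $\sigma_j$, and $s-1>4+2/\theta$. So for some $j$ the two terms are at least $\frac34|B|$ and $h-\frac\theta2|\cI\setminus B|$ respectively. Both are upper bounds for $\sum_Bz_i$.
\end{proof}

Take at least $4(M_0+1)/\ep$ further columns, of heights $h_j$, and put $\theta_j=h_j/|\cI|$. Let $\ka'$ be the sum of all the columns used. In the signed types we arrange that $|\ka'|$ is even, by starting with one spare column and discarding one of odd height if necessary, before the first $M_0$ are selected.

Let $d$ be any balanced load on $\cI$ with sum $|\ka'|$, and let $d'$ be $d$ minus the load of $F_0$. The entries of $d'$ differ from their mean $\sum\theta_j$ by at most $M_0+1\le\frac12\sum\theta_j$. Lemma \ref{polytope}, applied to the vectors $\theta_jd'/\sum_l\theta_l$, gives
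\[
\sum_{i\in B}d'_i\le\sum_j{\rm rk}_{h_j}(B)\qquad(B\subset\cI),
\]
with equality for $B=\cI$. By Edmonds' matroid union theorem \cite[Ch.~42, 46]{Sc}, a nonnegative integer vector satisfying these conditions is a sum of indicator vectors of bases, one from each matroid. Multiplying $F_0$ by the corresponding minors gives a function of load $d$ that still satisfies \eqref{delta}.

This applies to every $W$-conjugate of $d$. Translating back, we get functions of load $d$ supported at any given point of the orbit. So $r(\ka',\omega)=|W|$, where $\omega$ is the weight of $d$. In type A, $\omega$ is zero or minuscule. In the signed types we choose $d_i=d_{-i}$, so that $\omega=0$. Thus $\ka'$ is separating.

Proposition \ref{ranges} and Theorem \ref{key} are now proved.

\section{Proofs of the main theorems}\label{final}

\subsection{The case of large $\lam^\flat$}

Suppose $\dim V_{\lam^\flat}\ge|W|^{C_0}$. A minimal part of $\lam^\flat$ with this property gives a representation of dimension at most $2^N|W|^{C_0}\le|W|^{C_0+1}$. By Theorem \ref{key} it has a separating part $\ka$, and $\dim V_\ka\le|W|^{C_0+1}$.

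By Lemma \ref{mult}, $V_\lam^T$ contains the regular representation, and
\[
m(V_\lam,U)\ge|W|^{-2C_0-3}\dim U\cdot\dim V_\lam^T.
\]
This proves Theorem \ref{reg}. It also proves Theorem \ref{general} for these $\lam$, since the upper bound there is trivial.

\subsection{A long first row}

It remains to treat the case $\dim V_{\lam^\flat}<|W|^{C_0}$ and $\dim V_\lam^T\ge|W|^C$, with $C$ large in terms of $C_0$.

Put $q_i=p_{\{i\}}p_{[n]\setminus\{i\}}$ in type A, and $q_i=p_{\{i\}}p_{\{-i\}}$ in the signed types. These have weight zero, and $W$ permutes their squares through $W/\Sigma=S_n$. At a generic $g$, the ratios $q_a^2/q_b^2$ with $a\neq b$ are distinct.

For each $i<n$ choose a form of degree $n^2$ in $q_i^2,q_{i+1}^2$ which vanishes at exactly those of these ratios with $(a,b)\ne(i,i+1)$. Multiply these forms and a power of $q_1^2$. We obtain a form $f$ of degree $n^3$ in the $q_i^2$ such that
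\begin{equation}\label{coset}
f(\dot wg)\ne0\iff w\in\Sigma.
\end{equation}

In type A, write $\lam=\lam^\flat+a\varpi_1+a'\varpi_{n-1}$. Symmetric powers have one-dimensional weight spaces, so
\[
\dim V_\lam^T\le\dim V_{\lam^\flat}\cdot(\min(a,a')+1)^n.
\]
Hence $\ka=2n^3(\varpi_1+\varpi_{n-1})$ is a part of $\lam$. It is separating by \eqref{coset}, and $\dim V_\ka\le|W|^7$. Lemma \ref{mult} finishes this case.

In the signed types, write $\lam=\lam^\flat+a\varpi_1$. The flag varieties of $\mathbf G$ have dimension at least $n$, so $\dim V_{b\varpi_h}\ge\binom{b+n}n\ge(b/n)^n$. This gives $|\lam^\flat|\le n^3(2n)^{C_0}$. Since $\dim V_\lam\le|W|^{C_0}(a+1)^N$, we have $a\ge|\lam^\flat|+5n^3$.

Consider a product of minors in $A_\lam[0]$. All but at most $|\lam^\flat|$ of its minors of size one can be grouped into factors $q_i$ and, for $\SO_{2n+1}$, factors $p_{\{0\}}$. Therefore
\[
A_\lam[0]=\mathcal Q\cdot A_{\lam'}[0],\qquad\lam'=\lam-4n^3\varpi_1,
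\]
where $\mathcal Q$ is the space of forms of degree $n^3$ in the $q_i^2$ and, when present, $p_{\{0\}}^4$. The group $\Sigma$ acts trivially on $\mathcal Q$, and $\dim\mathcal Q\le|W|^4$. Putting $\mathcal H=\Hom_\Sigma(U,A_{\lam'}[0])$, we get
\[
\dim\Hom_\Sigma(U,V_\lam^T)\le|W|^4\dim\mathcal H.
\]

For nonzero $\varphi\in\mathcal H$, choose a generic $g$ at which $\varphi$ does not vanish, and take $f$ as in \eqref{coset}. The sum of the $W$-translates of $f\varphi$ has value $|\Sigma|f(g)\varphi(g)\ne0$ at $g$. So $\mathcal H$ embeds in $\Hom(\mathcal Q,\Hom_W(U,A_\lam[0]))$, and
\[
\dim\Hom_\Sigma(U,V_\lam^T)\le|W|^8\,m(V_\lam,U).
\]
This completes the proof of Theorem \ref{general}. \qed

\end{document}
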